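\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\lip}{\textsc{lip}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\tmix}{{\rm t}_{\textsc{mix}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Var}{\mathrm{Var}}
\title{Expansion of almost non-negatively curved Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
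\begin{document}
\maketitle

\begin{abstract}
A Markov chain is non-negatively curved in the sense of Ollivier when its heat semigroup does not increase Lipschitz norms. We study what happens if these norms may increase by a factor $K$, uniformly in time. First, a graph with $n$ vertices and degree $d$ then has conductance $O(K\log d/\log\log n)$. This extends to arbitrary transition probabilities and to any metric of at most exponential growth. Second, the double logarithm is necessary as soon as $K>1$: for every $\varepsilon>0$, there are bounded-degree graphs with $K\le 1+\varepsilon$ and conductance at least $(\log\log n)^{-C}$, whereas $K=1$ forces polynomial decay in $n$. Third, there are expanders with $K=O(\log\log n)$, which is optimal. Thus the negative answer to the question of Milman, Naor and Ollivier is robust, while the known quantitative forms of that answer fail under an arbitrarily small relaxation of the curvature assumption.
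\end{abstract}

\section{Introduction}

Ollivier \cite{Oll09} defined the curvature of a Markov chain through its action on Lipschitz functions, and recorded a question of Milman and Naor \cite[Problem T]{Oll10}: can bounded-degree expanders be non-negatively curved? Salez \cite{Sal22} proved that they cannot. M\"unch and Salez \cite{MS} then showed that the conductance of a non-negatively curved graph of bounded degree is $O(1/\sqrt{\log n})$, and asked whether its volume is polynomial in its diameter. After intermediate results \cite{HL,Zhou}, polynomial growth was established for transitive graphs by Brena, Hutchcroft and M\"unch \cite{BHM}, and in general by Bai, Cheng and Hua \cite{BCH} and by Ding, Liu and Zhou \cite{DLZ}.

These proofs use the fact that the Lipschitz norm is multiplied by \emph{at most one}. In geometric analysis, it is common to replace such a contraction with a gradient bound carrying a constant, as on the Heisenberg group \cite{DM}. This paper determines how much expansion the weaker assumption allows. We begin with random walks on graphs, and turn to general chains in Section \ref{sec:main}.

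\paragraph{Distortion.} Let $G=(V,E)$ be a finite connected graph. As in \cite{BHM}, loops and multiple edges are allowed, and they count in the degree (a loop counts once). Let $P$ be the transition matrix of simple random walk, $\pi$ its invariant law, and $P_t:=e^{t(P-I)}$ the heat semigroup. With $\|f\|_\lip:=\max_{x\sim y}|f(y)-f(x)|$, the \emph{distortion} of $G$ is
\[
K\ :=\ \sup_{t\ge0}\ \sup_{\|f\|_\lip\le1}\|P_tf\|_\lip\ \in\ [1,\infty).
\]
By Kantorovich duality, $K$ is the largest Wasserstein distance ever reached by two walks started at neighbouring vertices. One has $K=1$ exactly when the lazy walk is non-negatively curved \cite{MW}. The condition $K\le1+\varepsilon$ says that the curvature of $P_t$ is at least $-\varepsilon$ \emph{for every} $t$. This is far stronger than a one-step curvature bound of $-\varepsilon$, which only gives a factor $e^{\varepsilon t}$. Non-negative Bakry--\'Emery curvature implies $K\le\sqrt d$ on graphs of degree at most $d$, by the usual gradient estimate \cite{LL}. Bounded distortion is therefore a common weakening of both notions of curvature.

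\paragraph{Expansion.} Recall that the conductance is
\[
\Phi\ :=\ \min\Big\{\frac1{\pi(A)}\sum_{x\in A,\,y\notin A}\pi(x)P(x,y)\colon\ 0<\pi(A)\le\frac12\Big\}.
\]
Our first result excludes expanders with bounded distortion.

\begin{theorem}[Poor expansion]\label{th:upper}
If $G$ has $n\ge3$ vertices and maximum degree $d$, then
\[
\Phi\ \le\ \frac{240\,K\log d}{\log\log n}.
\]
\end{theorem}

For $K=1$ and fixed $d$, much more is known: combining \cite{DLZ} with \cite{MS} gives $\Phi\le C_d\,n^{-c_d}$. One might hope that this persists for bounded $K$, or at least for $K$ close to $1$.

\paragraph{Instability.} Our second result shows that it does not, and that Theorem \ref{th:upper} has the correct order up to a power.

\begin{theorem}[Instability]\label{th:lower}
There is a universal constant $C$ with the following property. For every $\varepsilon>0$, there are an integer $d$ and graphs of maximum degree at most $d$, with arbitrarily many vertices $n$, such that
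\[
K\le1+\varepsilon\qquad\textrm{and}\qquad \Phi\ \ge\ \frac{1}{(\log\log n)^{C}}.
\]
\end{theorem}

Hence, for any fixed $K_0>1$ and large enough $d$, the best possible bound on the conductance of graphs with degree at most $d$ and distortion at most $K_0$ is $(\log\log n)^{-\Theta(1)}$. At $K_0=1$, it drops to $n^{-\Theta(1)}$. The graphs of Theorem \ref{th:lower} have diameter $O_d(\Phi^{-1}\log n)=(\log n)^{1+o(1)}$, so their volume is almost exponential in their diameter. Polynomial growth therefore fails at $K=1+\varepsilon$, and so does the bound $\Phi=O(1/\sqrt{\log n})$ of \cite{MS}. We point out that the construction does use loops and multiple edges.

\paragraph{Expanders.} By Theorem \ref{th:upper}, bounded-degree expanders have distortion at least of order $\log\log n$. Our last result shows that this is attained.

\begin{theorem}[Flattest expanders]\label{th:exp}
There is a family of simple $4$-regular expanders such that $K=O(\log\log n)$.
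\end{theorem}

At the other extreme, the Abelian Cayley graphs of Alon and Roichman \cite{AR} have $K=1$, degree $O(\log n)$, and conductance bounded away from zero. The inequality of Theorem \ref{th:upper} is thus sharp, up to the constant, both for fixed $d$ and for fixed $K$.

\section{Main results}\label{sec:main}

From now on, $P$ is any irreducible stochastic matrix on a finite set $V$ with $|V|\ge 2$, and $\pi,P_t,\Phi$ are defined as above. We assume neither reversibility nor a lower bound on the non-zero entries of $P$. The metric is arbitrary too. Call a function $\mathfrak c\colon V^2\to[0,\infty)$ an \emph{admissible cost} if
\begin{equation}\label{kraft}
\forall x\in V,\qquad \sum_{z\in V}e^{-\mathfrak c(x,z)}\ \le\ 1.
\end{equation}
Write $W_{\mathfrak c}(\mu,\nu)$ for the minimum of $\EE[\mathfrak c(Z,Z')]$ over all couplings $Z\sim\mu$, $Z'\sim\nu$, and set
\begin{align*}
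\cW&:=\sup_{t\ge0}\ \sum_{x,y}\pi(x)P(x,y)\,W_{\mathfrak c}\big(P_t(x,\cdot),P_t(y,\cdot)\big),\\
D(t)&:=\sum_{x,y}\pi(x)P(x,y)\,\|P_t(x,\cdot)-P_t(y,\cdot)\|_\tv.
\end{align*}
Our main estimate says that walks which can be kept close to each other can also be made to meet.

\begin{theorem}[Total-variation decay]\label{th:tv}
For any admissible cost and any $t>1$,
\[
D(t)\ \le\ \frac{4\cW+12}{\log t}.
\]
\end{theorem}

The corresponding estimate in \cite{MS} is $O(1/\sqrt{tP_{\min}})$, where $P_{\min}$ is the smallest non-zero entry of $P$. It is proved by driving the distance between two coupled walks to zero along geodesics. Here that is impossible, because the chain need not be able to follow the geodesics of $\mathfrak c$. We use a monotone Hellinger affinity instead. Playing a bounded monotone quantity against its derivative is a familiar idea from the entropy theory of random walks \cite{KV}, which also underlies \cite{Sal22}.

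As in \cite{MS}, total-variation decay controls the average mixing time
\[
\tmix^\sharp:=\min\Big\{t\ge0\colon\ \sum_x\pi(x)\|P_t(x,\cdot)-\pi\|_\tv\le\frac14\Big\}.
\]

\begin{corollary}[Conductance bound]\label{co:mix}
For any admissible cost, $\tmix^\sharp\le\exp\big((16\cW+48)/\Phi\big)$.
\end{corollary}

To specialize this, consider a directed graph on $V$, with out-degrees at most $d\ge2$, which contains every transition $x\ne y$ of $P$ and possibly other arcs. Let $\dist$ be its directed distance, and let $K$ be the supremum of $W_{\dist}(P_t(x,\cdot),P_t(y,\cdot))$ over all arcs $(x,y)$ and all $t\ge0$. Since $\pi$ may be very far from uniform, we measure size by
\[
n_{\rm eff}:=\min\{|A|\colon \pi(A)\ge1/2\}.
\]

\begin{corollary}[Arbitrary weights]\label{co:weights}
In this setting, $\tmix^\sharp\le d^{\,120K/\Phi}$. If $n_{\rm eff}\ge3$, then
\[
\Phi\ \le\ \frac{240\,K\log d}{\log\log n_{\rm eff}}.
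\]
\end{corollary}

Thus an expanding chain has unbounded distortion in every bounded-degree geometry that carries its transitions, however the edges are weighted or oriented.

\begin{remark}[Sharpness]
The graphs of Theorem \ref{th:lower} satisfy $\tmix^\sharp\ge c_d\log n$ by counting (see Section \ref{sec:mix}). So $\tmix^\sharp$ can be exponential in a power of $1/\Phi$ when $K\le1+\varepsilon$, whereas it is $O_d(1/\Phi^2)$ when $K=1$ \cite{MS}. By \eqref{cheeger} below, the same graphs have $D(t)\ge(\log t)^{-O(1)}$ at a time $t$ of order $\log n$. The logarithm in Theorem \ref{th:tv} therefore cannot be replaced by any power of $t$.
\end{remark}

We have not optimized the exponent in Theorem \ref{th:lower}.

\begin{question}
Can Theorem \ref{th:lower} be achieved with $C=1+o(1)$?
\end{question}

\section{Proofs}

The upper bounds are proved in Sections \ref{sec:tv} and \ref{sec:mix}. Section \ref{sec:lamp} introduces the basic construction and proves Theorem \ref{th:exp}. Theorem \ref{th:lower} takes two more steps: we first allow edges of different lengths (Section \ref{sec:net}), and then return to graphs (Section \ref{sec:graph}).

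\subsection{Logarithmic total-variation decay}\label{sec:tv}

Fix $T>1$. Let $S$ be uniform on $[0,T]$, and let $(X,Y)$ be an independent pair with law $\pi(x)P(x,y)$. Given $(S,X,Y)$, let $(Z,Z')$ be a $\mathfrak c$-optimal coupling of $P_S(X,\cdot)$ and $P_S(Y,\cdot)$, chosen measurably in $S$. Say that $R\subseteq V^2$ has \emph{degree at most $M$} if each state is the first coordinate of at most $M$ pairs of $R$, and the second coordinate of at most $M$ pairs of $R$.

\begin{lemma}[Close walks can meet]\label{lm:meet}
If $R$ has degree at most $M$, then
\[
D(T)\ \le\ \PP\big((Z,Z')\notin R\big)+4\,(M/T)^{1/4}.
\]
\end{lemma}

\begin{proof}
Consider the affinity
\[
a(t):=\sum_x\pi(x)\sum_{(z,z')\in R}\sqrt{P_t(x,z)P_t(x,z')}.
\]
Since $\sqrt{uv}\le(u+v)/2$, we have $0\le a\le M$. For $t>0$ all entries of $P_t$ are positive, and we write
\[
\rho(z)=\rho_{t,x,y}(z):=\sqrt{P_t(y,z)/P_t(x,z)}.
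\]
Fix $(z,z')$ and set $u=P_t(\cdot,z)$, $v=P_t(\cdot,z')$. From $\partial_tu=Pu-u$ and $\partial_tv=Pv-v$, we get
\[
\partial_t\sum_x\pi(x)\sqrt{u(x)v(x)}=\sum_{x,y}\pi(x)P(x,y)\sqrt{u(x)v(x)}\,\frac{\rho(z)^2+\rho(z')^2}2-\sum_y\pi(y)\sqrt{u(y)v(y)}.
\]
By stationarity, the last sum equals $\sum_{x,y}\pi(x)P(x,y)\sqrt{u(x)v(x)}\,\rho(z)\rho(z')$. Hence
\[
a'(t)=\frac12\sum_{x,y}\pi(x)P(x,y)\sum_{(z,z')\in R}\sqrt{P_t(x,z)P_t(x,z')}\,\big(\rho(z)-\rho(z')\big)^2.
\]
Any coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ gives the pair $(z,z')$ a mass at most
\[
\sqrt{P_t(x,z)P_t(y,z')}=\rho(z')\sqrt{P_t(x,z)P_t(x,z')}.
\]
Integrating over $t\in[0,T]$, we obtain, with $\rho=\rho_{S,X,Y}$,
\begin{equation}\label{mixed}
\EE\left[\frac{(\rho(Z)-\rho(Z'))^2}{\rho(Z')}\,{\bf 1}_{(Z,Z')\in R}\right]\ \le\ \frac{2M}T.
\end{equation}

Now fix $\delta>0$ and put $g(z):=\min\{1,(1-\rho(z))_+/\delta\}$. This function vanishes on $\{\rho\ge1\}$ and equals $1$ on $\{\rho\le1-\delta\}$. In between, $1-\rho^2\le2\delta$. Therefore
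\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_\tv\ \le\ 2\delta+\sum_z\big(P_t(x,z)-P_t(y,z)\big)g(z).
\]
As $D$ is non-increasing, it follows that $D(T)\le\EE[D(S)]\le2\delta+\EE[g(Z)-g(Z')]$. We claim that
\[
g(z)-g(z')\ \le\ \frac{|\rho(z)-\rho(z')|}{\delta\sqrt{\rho(z')}}.
\]
This is clear if $\rho(z')\le1$ or $\rho(z)\ge1$. If $\rho(z)<1<\rho(z')$, it follows from
\[
(1-\rho(z))\sqrt{\rho(z')}\le(1-\rho(z))\rho(z')\le\rho(z')-\rho(z).
\]
We use the claim on $R$, together with \eqref{mixed} and the Cauchy--Schwarz inequality. Outside $R$, we use $0\le g\le1$. This gives
\[
D(T)\ \le\ 2\delta+\delta^{-1}\sqrt{2M/T}+\PP\big((Z,Z')\notin R\big),
\]
and we conclude by taking $\delta=(M/2T)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tv}]
Let $q$ be the law of $(Z,Z')$. Both of its marginals equal $\pi$, so the non-negative random variables
\[
\log\frac{\pi(Z)}{q(Z,Z')}\qquad\textrm{and}\qquad\log\frac{\pi(Z')}{q(Z,Z')}
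\]
have the same mean $H$. By Jensen's inequality and \eqref{kraft},
\[
H-\EE[\mathfrak c(Z,Z')]\ \le\ \log\sum_{z,z'}\pi(z)e^{-\mathfrak c(z,z')}\ \le\ 0,
\]
whence $H\le\cW$. The relation
\[
R:=\big\{(z,z')\colon\ \sqrt T\,q(z,z')\ge\max(\pi(z),\pi(z'))\big\}
\]
has degree at most $\sqrt T$, and Markov's inequality gives $\PP((Z,Z')\notin R)\le4H/\log T$. Lemma \ref{lm:meet} finishes the proof, because $4T^{-1/8}\le12/\log T$.
\end{proof}

\subsection{Mixing time and conductance}\label{sec:mix}

\begin{proof}[Proof of Corollary \ref{co:mix}]
We follow \cite{MS}. Lemma 1 there states that, for any $P$ and any $f$ with $\pi f=0$,
\[
\Phi\sum_x\pi(x)|f(x)|\ \le\ \sum_{x,y}\pi(x)P(x,y)|f(y)-f(x)|.
\]
Applying this to $f=P_t(\cdot,z)-\pi(z)$ and summing over $z$ yields
\begin{equation}\label{cheeger}
\sum_x\pi(x)\|P_t(x,\cdot)-\pi\|_\tv\ \le\ D(t)/\Phi.
\end{equation}
By Theorem \ref{th:tv}, the right-hand side is at most $1/4$ when $\log t=(16\cW+48)/\Phi$.
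\end{proof}

\begin{proof}[Proof of Corollary \ref{co:weights} and Theorem \ref{th:upper}]
Spheres of radius $r$ contain at most $d^r$ states, so the cost $\mathfrak c=\log2+\log(2d)\,\dist$ is admissible. Since $K\ge1$ and $d\ge2$, we have $\cW\le3K\log d$ and $4\cW+12\le30K\log d$. Thus $\tmix^\sharp\le t_1:=d^{\,120K/\Phi}$.

At time $t=\tmix^\sharp$, some state $x$ satisfies $\|P_t(x,\cdot)-\pi\|_\tv\le1/4$. With probability at least $4/5$, the chain makes at most $5t$ jumps by time $t$. The ball of radius $5t$ around $x$ therefore has $\pi$-mass at least $1/2$, which shows that
\[
n_{\rm eff}\ \le\ d^{\,5\tmix^\sharp+1}\ \le\ d^{\,5t_1+1}.
\]
Because $t_1\ge d^{120}$, we have $(5t_1+3)\log d\le t_1^2$. Hence $\log\log n_{\rm eff}\le2\log t_1$, as desired. For simple random walk on a graph, $\pi(x)\le d/n$, so that $n\le2d\,n_{\rm eff}\le d^{\,5t_1+3}$ and again $\log\log n\le2\log t_1$.
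\end{proof}

\subsection{Lamp extensions}\label{sec:lamp}

A \emph{network} $\cX$ is a finite connected simple graph in which each edge $e$ has an integer \emph{length} $\ell_e\ge1$ and a \emph{width} $c_e\in(0,1]$. Its generator and Lipschitz norm are
\[
\cL_\cX g(v):=\sum_{e=vw}\frac{c_e}{\ell_e}\big(g(w)-g(v)\big),\qquad \|g\|_\cX:=\max_{e=vw}\frac{|g(w)-g(v)|}{\ell_e}.
\]
Distances are measured with the lengths. We write $K(\cX)$ for the distortion of $e^{t\cL_\cX}$ in this norm, and $\gamma(\cX)$ for the spectral gap. The invariant law is uniform.

Let $\cY$ be a network, let $U$ be a set of at least $8$ of its vertices, and let $A:=\mathbb F_2^m$ with $m:=\lfloor|U|/8\rfloor$. Choose non-zero \emph{labels} $s_y\in A$, for $y\in U$, in such a way that each non-trivial character of $A$ equals $-1$ on at least $|U|/4$ of them. This is possible: for independent uniform non-zero labels, Hoeffding's inequality bounds the probability of failure by $(2^m-1)e^{-|U|/8}<1$.

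The \emph{lamp extension} of $\cY$ over $U$, with length $\ell$ and width $\eta$, has vertex set $A\times\cY$. Each \emph{sheet} $\{a\}\times\cY$ is a copy of $\cY$. In addition, for $a\in A$ and $y\in U$, a \emph{lamp edge} of length $\ell$ and width $\eta$ joins $(a,y)$ to $(a+s_y,y)$. This is a weighted variant of the replacement product \cite{RVW,ALW} of an Alon--Roichman graph with $\cY$. Translations of $A$ act by automorphisms. If $\theta$ is the translation by a label, then every vertex $v$ satisfies
\begin{equation}\label{shift}
\dist(v,\theta v)\ \le\ \ell+2\,\diam(\cY).
\end{equation}

\begin{lemma}[Spectral gap]\label{lm:gap}
The lamp extension has spectral gap at least $\frac{|U|}{12|\cY|}\min\{\gamma(\cY),\eta/\ell\}$.
\end{lemma}

\begin{proof}
For each character $\chi$, the generator preserves the space of functions $\chi(a)g(y)$. It acts on $g$ as $\cL_\cY-\frac{2\eta}{\ell}{\bf 1}_{U_\chi}$, where $U_\chi:=\{y\in U\colon\chi(s_y)=-1\}$. The trivial character contributes the spectrum of $\cY$. For any other character, $U_\chi$ has density at least $\alpha:=|U|/(4|\cY|)$. Working in $L^2$ of the uniform law and writing $\bar g$ for the mean of $g$, we then have $\alpha\bar g^2\le2\|g{\bf 1}_{U_\chi}\|^2+2\Var(g)$. Consequently,
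\[
\|g\|^2\ \le\ \frac3\alpha\big(\Var(g)+\|g{\bf 1}_{U_\chi}\|^2\big),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Let $\cY$ run through a family of $3$-regular expanders, and write $b=|\cY|$. Take $U=\cY$, with all lengths and widths equal to $1$. The lamp extensions are simple and $4$-regular, they are expanders by Lemma \ref{lm:gap}, and they satisfy $\log\log n\asymp\log b$.

The $\cY$-coordinate of the walk is a random walk on $\cY$. So there is $t_0=O(\log b)$ such that, from any two starting points, the trajectories on $[0,t_0]$ can be coupled to have equal $\cY$-coordinates at time $t_0$ with probability at least $1/2$. Start from two neighbours, and repeat this coupling on successive time intervals until it succeeds. By Wald's identity, the total number $J$ of jumps made by both walks up to that moment has mean $O(t_0)$. Afterwards, let the second walk be the translate of the first by their current difference in $A$. At all times, the two walks are at distance at most $1+J+2\,\diam(\cY)$. Hence $K=O(\log b)$.
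\end{proof}

\subsection{Networks with distortion close to one}\label{sec:net}

In the last proof, the distortion has two sources. A discrepancy across one lamp edge becomes long once the walks have moved away from it. Moreover, many discrepancies are created before the walks meet in $\cY$. We remove the first source by making lamp edges long, and the second by making them hard to find.

From now on, $C$ and $O(\cdot)$ refer to universal constants. Let $\dT_L:=(\mathbb Z/L\mathbb Z)^3$, $L\ge3$, be the torus with unit lengths and widths, and let $h_t$ be its heat kernel. Since $h_t$ is a convolution, $K(\dT_L)=1$. We also use the standard estimates $\gamma(\dT_L)\ge L^{-2}$ and
\begin{equation}\label{torus}
\int_0^\infty\max_z\big|h_t(z,0)-L^{-3}\big|\,dt\le C,\qquad \|\partial_th_tf\|_\infty\le\frac{C\|f\|_\lip}{\sqrt t}.
\end{equation}
The first integral equals $L^{-3}$ times the sum of the inverse non-zero eigenvalues, which is bounded in dimension three. The second bound holds because discrete derivatives commute with $h_t$, and $\|h_t(x,\cdot)-h_t(y,\cdot)\|_\tv=O(t^{-1/2})$ for neighbours $x,y$.

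For a network $\cX$, write $\osc(g):=\max g-\min g$ and
\begin{equation}\label{tau}
\tau(\cX):=\int_0^\infty\sup_{\|\sigma\|_\infty\le1}\osc\big(e^{t\cL_\cX}\sigma\big)\,dt\ \le\ \frac{2+\log|\cX|}{\gamma(\cX)}.
\end{equation}
The inequality holds because the integrand is at most $2\min\{1,|\cX|^{1/2}e^{-\gamma(\cX)t}\}$. Define the \emph{thickening} of $\cX$ to be the Cartesian product $\cY:=\cX\times\dT_L$, where $L\ge3$ is the least integer such that $L^3\ge\tau(\cX)$.

\begin{lemma}[Sparse sources]\label{lm:source}
Let $\cY$ be the thickening of $\cX$, and suppose that
\[
\partial_tg_t=\cL_\cY g_t+\sigma_t+\tilde\sigma_t,
\]
where $\sigma_t$ is supported on $\cX\times\{0\}$, $\|\sigma_t\|_\infty\le\beta$ and $\|\tilde\sigma_t\|_\infty\le\tilde\beta$. Then, for all $t\ge0$,
\[
\|g_t\|_\cY\ \le\ K(\cX)\|g_0\|_\cY+C\beta+\tau(\cY)\tilde\beta.
\]
\end{lemma}

\begin{proof}
We use Duhamel's formula. The semigroup of $\cY$ is $e^{t\cL_\cX}\otimes h_t$, and each factor merely averages the gradients in the other direction. Hence $K(\cY)\le K(\cX)$, which accounts for the first term. Since lengths are at least $1$, we have $\|\cdot\|_\cY\le\osc(\cdot)$, which accounts for the last one. Finally, if $\sigma$ is supported on $\cX\times\{0\}$, then
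\[
e^{s\cL_\cY}\sigma(v,z)=\big(h_s(z,0)-L^{-3}\big)\varphi_s(v)+L^{-3}\varphi_s(v),\qquad \varphi_s:=e^{s\cL_\cX}\sigma(\cdot,0).
\]
By \eqref{torus} and \eqref{tau}, the source $\sigma$ thus contributes at most $\beta(2C+\tau(\cX)/L^3)=O(\beta)$.
\end{proof}

Fix $\eta=1/j$, where $j\ge2$ is an integer. For a network $\cX$ with at least $8$ vertices and thickening $\cY$, let $\cX^+$ be the lamp extension of $\cY$ over $\cX\times\{0\}$, with width $\eta$ and length
\[
\ell:=j\,\diam(\cY)+\max_{e\in\cY}\ell_e.
\]

\begin{lemma}[Distortion of the extension]\label{lm:plus}
We have $K(\cX^+)\le K(\cX)+C\eta$.
\end{lemma}

\begin{proof}
Let $g_t$ solve the heat equation on $\cX^+$, with $\|g_0\|_{\cX^+}\le1$. If $\theta$ is the translation by a label, then $g_t\circ\theta-g_t$ solves the heat equation too. By \eqref{shift} and the maximum principle, it is bounded by $(1+2\eta)\ell$ in absolute value. This deals with lamp edges. It also shows that, on each sheet, $g_t$ satisfies the assumption of Lemma \ref{lm:source} with $\beta=(1+2\eta)\eta$ and $\tilde\beta=0$.
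\end{proof}

We apply the construction twice. Let $\cX_0$ be the cycle with $8k$ vertices and unit lengths and widths, and set
\[
\cX_1:=\cX_0^+,\qquad\cX_2:=\cX_1^+.
\]
From now on, $\cY$ denotes the thickening of $\cX_1$, and $\ell$ the length of the lamp edges added in the second step. It is the largest length in $\cX_2$. Degrees in $\cX_2$ are at most $16$, and widths belong to $\{\eta,1\}$. By Lemma \ref{lm:plus},
\begin{equation}\label{K1}
K(\cX_1)\le1+C\eta.
\end{equation}

Call a quantity \emph{polynomial} if it is at most $k^{C}$ for all large $k$, where the threshold on $k$ may depend on $\eta$. In the first step, $m=k$, and the side of the torus and the lamp length are polynomial. So is $\diam(\cX_1)$, by \eqref{shift} and because each element of $\mathbb F_2^k$ is a sum of at most $k$ labels. Lemma \ref{lm:gap} and \eqref{tau} show that $1/\gamma(\cX_1)$ and $\tau(\cX_1)$ are polynomial too. The side of the second torus is therefore polynomial, and the same two estimates give:
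\begin{equation}\label{poly}
\ell,\quad\tau(\cY)\quad\textrm{and}\quad1/\gamma(\cX_2)\quad\textrm{are polynomial.}
\end{equation}
On the other hand, $|\cX_1|\ge8\cdot2^k$, so that $|\cX_2|\ge2^{2^k}$.

\subsection{From networks to graphs}\label{sec:graph}

We now replace the edges of $\cX_2$ with long paths. A junction of several paths would by itself create distortion. To prevent this, we attach to each junction a heavy and slow reservoir, which keeps the temperature there almost constant while the paths relax.

\paragraph{The graph.} Set
\[
r:=\lceil j(\ell+\tau(\cY))\rceil,\quad \Lambda:=j^2,\quad N:=r^3,\quad M:=\Lambda^3r^6,\quad n_e:=N\ell_e,\quad n_*:=N\ell.
\]
These choices ensure that
\begin{equation}\label{param}
\frac{\Lambda n_*}M\le\eta,\qquad\frac{n_*}M\le\frac1r,\qquad\frac{n_*^2}M\le r^2,\qquad\frac{1+\tau(\cY)}r\le\eta.
\end{equation}
Replace each edge $e$ of $\cX_2$ with a path of $n_e$ edges of conductance $c_e$, whose inner vertices have mass $c_e$. To each vertex $v$ of $\cX_2$, glue a copy $T_v$ of $\dT_{r^2}$ by its origin. The edges of $T_v$ have conductance $\Lambda$. Its vertices, including $v$, have mass $\Lambda^3$, so its total mass is $M$. Writing $c(x,y)$ for conductances and $\mu(x)$ for masses, define
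\[
\cG u(x):=\frac1{\mu(x)}\sum_yc(x,y)\big(u(y)-u(x)\big).
\]
Every vertex satisfies $\sum_yc(x,y)\le2\mu(x)$. Let $G$ be the graph with $j\,c(x,y)$ parallel edges between $x$ and $y$, and with enough loops that $\deg(x)=2j\mu(x)$. Its degrees are at most $2j^7$, and its random walk satisfies $P-I=\cG/2$. The translations of $\cX_2$ extend to automorphisms of $G$.

\begin{lemma}[Distortion of $G$]\label{lm:dist}
The distortion $K$ of $G$ satisfies $K\le1+O(\eta K)$.
\end{lemma}

\begin{proof}
Fix $f$ with $\|f\|_\lip\le1$, and put $u_t:=e^{t\cG}f$. By definition, $\|u_t\|_\lip\le K$ at all times. We will improve this bound to $1+O(\eta K)$ on every edge.

\medskip\noindent\emph{Step 1: reservoirs.}
On $T_v$, the function $u_t$ solves the heat equation of the torus at speed $\Lambda^{-2}$, with a source $J_v(t)/\Lambda^3$ at the origin. Here $J_v(t)$ is the flux from the incident paths, so $|J_v|\le16K$. By Duhamel's formula and \eqref{torus},
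\[
u_t(x)=h_{t/\Lambda^2}f(x)+\frac1M\int_0^tJ_v(s)\,ds+O(K/\Lambda),\qquad x\in T_v.
\]
The gradient of $u_t$ on $T_v$ is therefore at most $1+O(\eta K)$. Let $\alpha_v(t)$ be the sum of the first two terms on the right at $x=v$. Using \eqref{torus} again, we have
\begin{equation}\label{alpha}
u_t(v)=\alpha_v(t)+O\Big(\frac K\Lambda\Big),\qquad\alpha_v(0)=f(v),\qquad|\alpha_v'(t)|=O\Big(\frac1{\Lambda\sqrt t}+\frac KM\Big).
\end{equation}
By \eqref{param}, it follows that for any $1\le n\le n_*$,
\begin{equation}\label{frozen}
|\alpha_v(t)-f(v)|+|u_t(v)-f(v)|=O(\eta Kn)\qquad\textrm{for all }t\le\Lambda n^2.
\end{equation}

\medskip\noindent\emph{Step 2: paths.}
Consider the path of $e=vw$. Write $n=n_e$, and number its vertices $0,\ldots,n$ from $v$ to $w$. Let $\tilde u_t$ solve the heat equation on this path, with initial condition $f$ and boundary values $\alpha_v,\alpha_w$. By \eqref{alpha} and the maximum principle, $u_t-\tilde u_t=O(K/\Lambda)$.

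The gradient $g_t(i):=\tilde u_t(i)-\tilde u_t(i-1)$ solves the heat equation on $\{1,\ldots,n\}$ with reflecting ends, and with sources $-\alpha_v'$ at $1$ and $\alpha_w'$ at $n$. The reflecting kernel $q_t$ has a basis of cosine eigenfunctions, with eigenvalues $\exp(-4t\sin^2(\pi p/2n))$ for $0\le p<n$. Hence
\begin{equation}\label{neumann}
\Big|q_t(i,i')-\frac1n\Big|\ \le\ \frac2n\sum_{p\ge1}e^{-4p^2t/n^2}\ \le\ \frac{2}{\sqrt t}\,e^{-t/n^2}.
\end{equation}
Let $\kappa(t):=(\alpha_w(t)-\alpha_v(t))/n$. Duhamel's formula gives $g_t=q_tg_0+\kappa(t)-\kappa(0)$, up to an error of order
\[
\int_0^t\Big(\frac1{\Lambda\sqrt s}+\frac KM\Big)\frac{e^{-(t-s)/n^2}}{\sqrt{t-s}}\,ds\ =\ O\Big(\frac1\Lambda+\frac{Kn}M\Big)\ =\ O(\eta K).
\]
If $t\le\Lambda n^2$, then $|q_tg_0|\le1$, while $\kappa(t)-\kappa(0)=O(\eta K)$ by \eqref{frozen}. The gradient of $u_t$ along the path is then at most $1+O(\eta K)$, as required. If $t\ge\Lambda n^2$, then $q_tg_0=\kappa(0)+O(\eta)$ by \eqref{neumann}, because $\kappa(0)$ is the mean of $g_0$. We conclude that
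\begin{equation}\label{linear}
u_t(i)-u_t(i-1)=\frac{u_t(w)-u_t(v)}{n_e}+O(\eta K)\qquad\textrm{for all }t\ge\Lambda n_e^2.
\end{equation}

Let $\psi_t$ be the restriction of $u_t/N$ to the vertices of $\cX_2$. Note that $\|\psi_0\|_{\cX_2}\le1$ and $\|\psi_t\|_{\cX_2}\le K$. In view of \eqref{linear}, it remains to prove that
\begin{equation}\label{goal}
\|\psi_t\|_{\cX_2}\le1+O(\eta K)\qquad\textrm{for all }t\ge0.
\end{equation}

\medskip\noindent\emph{Step 3: edges between sheets.}
These edges have $n_e=n_*$. Up to time $t_*:=\Lambda n_*^2$, the bound \eqref{goal} on them follows from \eqref{frozen}. Now consider $u_{t_*}$. Up to an error $O(\eta Kn_*)$, it equals $f(v)$ on each reservoir $T_v$, and on each path it equals the linear interpolation of the values of $f$ at the two ends. This follows from \eqref{frozen}, \eqref{linear} and $\diam(T_v)\le2r^2\le2\eta n_*$. If $\theta$ is the translation by a label, then \eqref{shift} yields
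\[
\|u_{t_*}\circ\theta-u_{t_*}\|_\infty\ \le\ N\big(\ell+2\,\diam(\cY)\big)+O(\eta Kn_*)\ \le\ n_*\big(1+O(\eta K)\big).
\]
By the maximum principle, the same bound holds at all later times. This proves \eqref{goal} on these edges.

\medskip\noindent\emph{Step 4: edges within a sheet.}
Let $\phi_v$ equal $1$ on $T_v$, decrease linearly to $0$ along the paths incident to $v$, and vanish elsewhere. Set
\[
M_v:=\sum_x\mu(x)\phi_v(x)\in[M,M+16n_*],\qquad \bar u_t(v):=\frac1{M_v}\sum_x\mu(x)\phi_v(x)u_t(x).
\]
By \eqref{param}, we have $M/M_v=1+O(1/r)$ and
\begin{equation}\label{avg}
\frac{\bar u_t(v)}N-\psi_t(v)=O\Big(\frac KN\Big(r^2+\frac{n_*^2}M\Big)\Big)=O(K/r).
\end{equation}
Since $\phi_v$ has constant slope on each path, summation by parts gives the exact identity
\[
M_v\,\partial_t\bar u_t(v)=\sum_{e=vw}c_e\,\frac{u_t(w)-u_t(v)}{n_e}=\cL_{\cX_2}\psi_t(v).
\]
Define $F_s:=\bar u_{NMs}/N$. As $|\cL_{\cX_2}\psi_t|\le16K$, we obtain $\partial_sF_s=\cL_{\cX_2}\psi_{NMs}+O(K/r)$.

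Restrict this equation to one sheet. The edges leaving the sheet contribute a source $\sigma_s$, which is supported on $\cX_1\times\{0\}$ and bounded by $\eta K$. In the remaining terms, \eqref{avg} allows us to replace $\psi_{NMs}$ with $F_s$. Thus
\[
\partial_sF_s=\cL_\cY F_s+\sigma_s+O(K/r).
\]
Lemma \ref{lm:source}, together with \eqref{K1} and \eqref{param}, now gives
\[
\|F_s\|_\cY\ \le\ K(\cX_1)\big(1+O(K/r)\big)+O(\eta K)+O\big(\tau(\cY)K/r\big)\ \le\ 1+O(\eta K).
\]
One more use of \eqref{avg} completes the proof of \eqref{goal}. The lemma follows by taking the supremum over $f$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The distortion of a finite connected graph is finite. Lemma \ref{lm:dist} therefore implies $K\le1+\varepsilon$ once $j$ is large enough in terms of $\varepsilon$, whatever the value of $k$. Fix such a $j$, and set $d:=2j^7$.

It remains to bound the conductance. Let $\cE(u):=\sum_{\{x,y\}}c(x,y)(u(y)-u(x))^2$. Assign to each vertex $x$ of $G$ a vertex $v(x)$ of $\cX_2$: the origin of its reservoir if it lies in one, and an end of its path otherwise. Each reservoir and each path has diameter at most $n_*$, mass at most $M$, and conductances at least $\eta$. Applying the Cauchy--Schwarz inequality inside each of them gives
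\[
\sum_x\mu(x)\big(u(x)-u(v(x))\big)^2\ \le\ \frac{Mn_*}\eta\,\cE(u).
\]
Let $u_\circ$ be the mean of $u$ over the vertices of $\cX_2$. The Poincar\'e inequality on $\cX_2$ and the Cauchy--Schwarz inequality along each path give
\[
\sum_x\mu(x)\big(u(v(x))-u_\circ\big)^2\ \le\ \frac{17M}{\gamma(\cX_2)}\sum_{e=vw}\frac{c_e}{\ell_e}\big(u(w)-u(v)\big)^2\ \le\ \frac{17MN}{\gamma(\cX_2)}\,\cE(u).
\]
The inverse spectral gap of $\cG$ is thus at most $2Mn_*/\eta+34MN/\gamma(\cX_2)$, which is polynomial by \eqref{poly}. Since $\Phi$ is at least half the spectral gap of $P$, we get $\Phi\ge k^{-C}$ for large $k$. Finally, $G$ has at least $2^{2^k}$ vertices, so $k\le2\log\log|V|$ for large $k$. This proves the theorem, after increasing $C$.
\end{proof}

\end{document}
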